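\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}

\title{Eulerian orientations and the spectral gap:\\ Deterministic approximate counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic approximation of two partition functions with a
continuous symmetry: the number of \emph{Eulerian orientations} of a graph, and
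the partition function of the \emph{XY model} at low temperature. Mihail and
Winkler gave a randomized approximation scheme for Eulerian orientations in
1992. On graphs of bounded degree, the best previous deterministic
polynomial-time guarantee is a factor $e^{o(n)}$.

We give a deterministic FPTAS for the number of Eulerian orientations of
$d$-regular expanders, for any fixed spectral gap and any sufficiently large
fixed even $d$. No assumption is made on the girth or on the smallest
eigenvalue. We also give an FPTAS for the XY model on $d$-regular expanders,
for every $d\ge3$ and every inverse temperature $\beta\ge C\log^3d/d$, where
$C$ depends only on the gap.

Our main technical result is a zero-freeness theorem for polymer models coupled
by a quadratic interaction. When the polymers are invariant under a change of
sign, it suffices to bound the interaction in \emph{operator norm}. Its absolute
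row sums, which in our applications are too large for the usual expansions,
play no role.
\end{abstract}

\section{Introduction}

\subsection{Background}

An \emph{Eulerian orientation} of a graph $G=(V,E)$ directs the edges so that
every vertex has equal in-degree and out-degree. The number $\EO(G)$ of such
orientations is the partition function of the ice model~\cite{Pauling,Lieb}.
Our second model is the ferromagnetic \emph{XY model} at inverse temperature
$\beta>0$, with partition function
\[
 Z_{XY}(G)=\int_{[-\pi,\pi]^V}
 \exp\Big(\beta\sum_{uv\in E}\cos(\theta_u-\theta_v)\Big)\,d\theta .
\]
An \emph{FPTAS} for either quantity is a deterministic algorithm that
approximates it within a factor $1\pm\epsilon$ in time polynomial in $n=|V|$
and $1/\epsilon$.

Mihail and Winkler~\cite{MW} proved that computing $\EO(G)$ is \#P-complete,
and gave a randomized approximation scheme by a reduction to perfect matchings.
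Whether the randomness can be removed has remained open, even for expanders of
bounded degree.

The standard deterministic methods, correlation decay~\cite{Weitz} and
interpolation in a zero-free region~\cite{Barvinok,PR}, run into the same
obstacle. For a $d$-regular graph, $\EO(G)$ is an explicit constant times a
weighted sum over even subgraphs, in which a cycle of length $k$ has weight
$(d-1)^{-k}$~\cite{BC}. The number of non-backtracking walks of length $k$
grows as $(d-1)^k$. The model is therefore exactly critical for estimates that
add up absolute values along paths, for every $d$.

This criticality reflects a symmetry. Like $Z_{XY}(G)$, the number $\EO(G)$ is
an integral over angles that is invariant under a common rotation. Algorithms
for low-temperature models on expanders~\cite{JKP} expand around finitely many
ground states, and treat all deviations as rare defects. With a continuous
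symmetry there is a circle of ground states, and small fluctuations around them
occur at every vertex.

\subsection{Contributions}

For $0<\eta\le1$, call a simple $d$-regular graph an \emph{$\eta$-expander} if
the second largest eigenvalue of its adjacency matrix is at most $(1-\eta)d$.
Our first result removes the randomness for all such graphs of large degree.

\begin{theorem}[\textbf{Main, Eulerian orientations}]\label{thm:eo}
For every $\eta\in(0,1]$ there is $d_0$ such that, for every fixed even
$d\ge d_0$, there is an FPTAS for the number of Eulerian orientations of
$d$-regular $\eta$-expanders.
\end{theorem}

\begin{remark}
The threshold $d_0$ does not depend on $n$, and the gap $\eta$ may be an
arbitrarily small constant. The graph may be bipartite, and every vertex may lie
on many short cycles. The closest earlier result, due to Isaev, McKay and
Zhang~\cite{IMZ}, reaches inverse polynomial accuracy on expanders whose degrees
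are at least $\log^8n$.
\end{remark}

Taking $\eta=1/2$, and using Friedman's theorem~\cite{Friedman} that a random
$d$-regular graph has second eigenvalue at most $2\sqrt{d-1}+o(1)$ with high
probability, gives the following.

\begin{corollary}
For every sufficiently large fixed even $d$, there is an FPTAS for $\EO(G)$ that
applies to every $d$-regular Ramanujan graph, and with high probability to a
random $d$-regular graph.
\end{corollary}

Our second result covers every degree, provided the temperature is low enough.

\begin{theorem}[\textbf{Main, XY model}]\label{thm:xy}
For every $\eta\in(0,1]$ there is $C$ such that, for every fixed $d\ge3$ and
every fixed rational $\beta\ge C\log^3d/d$, there is an FPTAS for $Z_{XY}(G)$ on
$d$-regular $\eta$-expanders.
\end{theorem}

For large $d$, the range of $\beta$ comes within a polylogarithmic factor of the
mean-field critical value $2/d$. In both theorems the exponent of the running
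time depends on the fixed parameters.

\subsection{Techniques}

We treat the two models together, as integrals over angles. We first fix the
common rotation, by the device of Faddeev and Popov~\cite{FP}. The integral then
becomes a dilute gas of local defects, or \emph{polymers}, coupled by a
quadratic interaction $x^TKx/2$ between the rescaled variables $\sin\theta_v$.
The absolute row sums of $K$ tend to $3/2$ as $n\to\infty$, so $K$ cannot be
treated as a small perturbation in the usual sense. Its operator norm, however,
is at most $1-\eta/2$.

Our main step, Theorem~\ref{thm:zero}, shows that the operator norm suffices.
It uses the symmetry $x\mapsto-x$ to write each polymer as a complex mixture of
\emph{centered} Gaussians. The variables $x$ can then be integrated out, leaving
a mixture of the functions $\det(I-KM)^{-1/2}$ of a covariance matrix $M$. The
logarithm of this function has a gradient that is bounded in operator norm.

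We insert the polymers one at a time and keep track of this gradient. Each
insertion replaces it by an average with complex weights. The triangle
inequality would lose a constant factor in every step, and there are at least
$n$ steps. We use the Schwarz--Pick lemma instead. If the domain of $M$ is
shrunk slightly, and only in the coordinates of the new polymer, then the
complex average obeys the same bound as a true average. Each coordinate is thus
charged only for the polymers that meet it.

\subsection{Related work}

Schrijver~\cite{Schrijver} bounded $\EO(G)$ within a factor exponential in $n$.
Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC} showed that $n^{-1}\log\EO(G)$
converges along locally convergent graph sequences of bounded degree. They use a
polynomial whose zeros lie on the unit circle, and $\EO(G)$ is its value at a
point of that circle. The reduction of~\cite{MW} can be combined with the recent
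deterministic algorithms for the permanent of Dong and Jain~\cite{DJ} and of
Kudria, Luo and Majid~\cite{KLM}. On graphs of bounded degree these give the
factors $(1+\epsilon)^n$ and $e^{o(n)}$ respectively.

The angular integral for $\EO(G)$ was used by McKay~\cite{McKay} for complete
graphs, and in~\cite{IMZ} for expanders of growing degree. For the XY model,
spectral gap estimates are known at high temperature~\cite{BB,LL}. We know of no
earlier FPTAS for its low-temperature phase on sparse expanders.

Yi~\cite{Yi} obtains FPTASes for dense counting problems by resumming a Gaussian
part. These include zero-field Ising models with couplings of size $O(1/n)$
under a spectral condition. Our couplings are of constant size. Yin and
Zhang~\cite{YZ} give FPTASes for spin systems of unbounded degree, but within
the tree uniqueness regime.

Several ingredients of our proof are borrowed. The polymer condition has the
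form of Koteck\'y and Preiss~\cite{KP}, and inserting polymers one at a time
goes back to Dobrushin~\cite{Dobrushin}. Passing to determinants, so that
resolvent norms replace sums of absolute values, is the idea behind Rivasseau's
loop vertex expansion~\cite{Rivasseau}. We bound large defects by edge
expansion, as in~\cite{JKP}. The passage from zero-freeness to an algorithm
follows Barvinok~\cite{Barvinok}, Patel and Regts~\cite{PR}, and Helmuth,
Perkins and Regts~\cite{HPR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expanders and matrix norms}

Throughout, $G$ is a $d$-regular $\eta$-expander with adjacency matrix $A$, and
$d\ge3$. Logarithms are natural. We write $|z|$ for the Euclidean norm of a
vector and $\bar z$ for the average of its entries. For $z\in\R^V$, the spectral
gap gives
\begin{equation}\label{eq:gap}
 \En(z):=\sum_{uv\in E}(z_u-z_v)^2\ \ge\ \eta d\sum_v(z_v-\bar z)^2 .
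\end{equation}
In particular, at least $\eta d|S|/2$ edges leave any set $S$ with $|S|\le n/2$.
Each vertex lies in at most $(ed)^k$ connected sets of size $k$.

The operator norm of a matrix is $\|M\|$. By the Takagi factorization, a complex
symmetric matrix can be written as $M=QQ^T$ with $\|Q\|^2=\|M\|$, and satisfies
$\|M\|=\max_{|a|=1}|a^TMa|$, the maximum being over complex vectors.

\subsection{The angular integral}

Consider
\[
 \mathcal I(G)=\int_{[-\pi,\pi]^V}\prod_{uv\in E}f(\theta_u-\theta_v)\,d\theta
\]
for the following two choices of a function $f$ and a number $\beta$.
\begin{enumerate}
\item \emph{Eulerian orientations.} Here $d$ is even, $f(\theta)=\cos(\theta/2)$
and $\beta=1/4$. Expanding each cosine into two exponentials shows that
$\mathcal I(G)=(2\pi)^n2^{-|E|}\EO(G)$.
\item \emph{XY model.} Here $f(\theta)=e^{-\beta(1-\cos\theta)}$, and
$\mathcal I(G)=e^{-\beta|E|}Z_{XY}(G)$.
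\end{enumerate}
In both cases the integrand is $2\pi$-periodic in each variable, and
$|f(\theta)|\le e^{-\beta(1-\cos\theta)}$. (In the first case this is the
inequality $\cos^2(\theta/2)\le e^{-\sin^2(\theta/2)}$.) Put
\[
 \Lambda=\beta d,\qquad \tau=\eta/12 .
\]
Both main theorems will follow from an FPTAS for $\mathcal I(G)$ under the
condition
\begin{equation}\label{eq:cond}
 \Lambda\ge C\log^3d,
\end{equation}
where $C$ is a sufficiently large constant depending only on $\eta$.

Write $c_v=\cos\theta_v$ and $s_v=\sin\theta_v$, and define the \emph{edge
factor}
\[
 g(\theta,\theta')=f(\theta-\theta')\,e^{\beta(\sin\theta-\sin\theta')^2/2}.
\]
It is symmetric, it is unchanged when both arguments change sign, and
$g(0,0)=1$. Since
$2-2\cos(\theta-\theta')=(\cos\theta-\cos\theta')^2+(\sin\theta-\sin\theta')^2$,
\begin{equation}\label{eq:g}
 |g(\theta,\theta')|\le e^{-\beta(\cos\theta-\cos\theta')^2/2}.
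\end{equation}
The three lemmas of this section are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:edge}
There is an absolute constant $C_0$ such that, whenever $|\theta'|\le\alpha\le1$,
\begin{align*}
 |g(\theta,\theta')-1|&\le e^{C_0\beta\alpha^4}-1
   &&\text{if }|\theta|\le\alpha,\\
 |g(\theta,\theta')-g(\theta,0)|
 &\le e^{-\beta(1-\cos\theta)^2/2}\big(e^{C_0\beta\alpha\theta^2}-1\big)
   &&\text{if }\alpha<|\theta|\le\pi .
\end{align*}
\end{lemma}

\subsection{Fixing the rotation}

\begin{definition}[\textbf{Admissible angles}]
A vector $\theta\in[-\pi,\pi]^V$ is \emph{admissible} if every component of the
subgraph induced by $W=\{v:c_v<0\}$ has at most $n/2$ vertices. The set of
admissible vectors is denoted by $\Ad$.
\end{definition}

\begin{lemma}[\textbf{Energy bound}]\label{lem:energy}
If $\theta\in\Ad$, then $\beta\En(c)+\Lambda|s|^2\ge\eta\Lambda|\theta|^2/23$.
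\end{lemma}

Let $J$ be the all-ones matrix, and set
\[
 x=\sqrt{2\Lambda}\,s,\qquad K=\tfrac12\big(I+A/d-J/n\big).
\]
The matrix $K$ has eigenvalue $1/2$ on constant vectors, and its other
eigenvalues lie in $[0,1-\eta/2]$. Hence $\|K\|\le1-6\tau$. We penalize the
average of the sines by defining
\begin{equation}\label{eq:H}
 H(\theta)=e^{-\Lambda n\bar s^2/2}\prod_{uv\in E}f(\theta_u-\theta_v)
 =e^{-|x|^2/2+x^TKx/2}\prod_{uv\in E}g(\theta_u,\theta_v).
\end{equation}
Finally, for a vertex $o$, put
\[
 Z_o=\sigma^{-n}\int_{\Ad}c_o\,H(\theta)\,d\theta,
 \qquad\text{where }\sigma=\sqrt{\pi/\Lambda}.
\]

\begin{lemma}[\textbf{Fixing the rotation}]\label{lem:gauge}
We have
\[
 \Big|\mathcal I(G)-\sqrt{2\pi\Lambda/n}\;\sigma^n\sum_{o\in V}Z_o\Big|
 \le(2\pi)^n\big(1+\sqrt{2\pi\Lambda n}\big)e^{-\eta^2\Lambda n/23}.
\]
\end{lemma}

\section{Zero-freeness for even polymer models}\label{sec:zero}

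In this section $V$ is any set of size $n$, and $\tau\in(0,1/6]$ is arbitrary.
Let $\Nor$ be the standard Gaussian measure on $\R$.

\begin{definition}[\textbf{Even polymer model}]
An \emph{even polymer model} consists of a finite set of polymers and a
symmetric relation $\not\sim$ on them, called incompatibility. Each polymer
$\gamma$ has a nonempty \emph{support} $U_\gamma\subseteq V$, of size $|\gamma|$,
and a complex measure $w_\gamma$ on $\R^{U_\gamma}$ that is invariant under
$x\mapsto-x$. Polymers whose supports intersect are incompatible. For a complex
symmetric matrix $K$, the partition function is
\[
 Z=\sum_\Gamma\int e^{x^TKx/2}\prod_{\gamma\in\Gamma}w_\gamma(dx_{U_\gamma})
 \prod_{v\text{ not covered by }\Gamma}\Nor(dx_v),
\]
where $\Gamma$ runs over sets of pairwise compatible polymers. The size of a
measure is $\|w\|=\int e^{(1-\tau)|x|^2/2}\,|w|(dx)$.
\end{definition}

\begin{theorem}[\textbf{Zero-freeness}]\label{thm:zero}
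There is $b=b(\tau)>0$ with the following property. Let
$\delta_\gamma=e^{b|\gamma|}\|w_\gamma\|$. Suppose that $\|K\|\le1-5\tau$, and
that for all vertices $v$ and polymers $\gamma$,
\begin{equation}\label{eq:KP}
 \sum_{\gamma':\,v\in U_{\gamma'}}\delta_{\gamma'}\le\frac\tau3,
 \qquad
 \sum_{\gamma'\not\sim\gamma}\delta_{\gamma'}\le\frac\tau3\,|\gamma| .
\end{equation}
Then $e^{-n/\tau}\le|Z|\le e^{n/\tau}$.
\end{theorem}

We need two lemmas, both proved in Appendix~\ref{app:zero}. The first is the
only place where evenness is used.

\begin{lemma}[\textbf{Gaussian mixtures}]\label{lem:mix}
There is a constant $C_\tau\ge1$ such that the following holds for every even
complex measure $w$ on $\R^U$ with $\|w\|<\infty$. There is a complex measure
$\nu$ on symmetric $U\times U$ matrices of norm at most $1+2\tau$, with total
variation at most $C_\tau\|w\|$, such that
\[
 \int e^{h^Tx}\,w(dx)=\int e^{h^TNh/2}\,\nu(dN)\qquad\text{for all }h\in\C^U .
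\]
\end{lemma}

The second gives a condition under which a complex average behaves like a convex
combination. For $0<\delta\le1$, let
\[
 \Omega_\delta=\{u\in\C:\ |u|^2+\kappa|1-u|^2<1+\delta\},
 \qquad\text{where }\kappa=\frac{1+2\tau}{1+3\tau}.
\]

\begin{lemma}[\textbf{Complex averages}]\label{lem:pick}
Let $(\psi_N)$ be a measurable family of holomorphic functions on
$\Omega_\delta$, all bounded in modulus by $r$, and all taking the same value
$\psi(1)$ at $u=1$. If $\lambda$ is a complex measure of total variation at most
$\tau\delta/32$, then
\[
 \Big|\psi(1)+\int\big(\psi_N(0)-\psi(1)\big)\,\lambda(dN)\Big|\le r .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Choose $b$ so that $e^b=128\,C_\tau e^{1+9/\tau}/\tau$. Discard any polymers with
$w_\gamma=0$, so that $0<\delta_\gamma\le1$. Let $\nu_\gamma$ be the measure that
Lemma~\ref{lem:mix} associates with $w_\gamma$.

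\medskip\noindent\emph{Step 1: integrating out $x$.}
For symmetric $M$ with $\|M\|\le1+4\tau$ we have $\|KM\|\le1-\tau$. Define
\[
 \Psi_0(M)=\frac12\sum_{j\ge1}\frac{\tr(KM)^j}{j},\qquad
 \Phi_0(M)=e^{\Psi_0(M)}=\det(I-KM)^{-1/2}.
\]
Write $K=QQ^T$ with $\|Q\|^2=\|K\|$, and let $\xi$ be a real standard Gaussian
vector. Then $e^{x^TKx/2}=\mathbb E\,e^{x^TQ\xi}$ and
$\Phi_0(M)=\mathbb E\,e^{(Q\xi)^TM(Q\xi)/2}$. Applying Lemma~\ref{lem:mix} with
$h=Q\xi$ gives
\begin{equation}\label{eq:det}
 Z=\sum_\Gamma\int\Phi_0(M_\Gamma)\prod_{\gamma\in\Gamma}\nu_\gamma(dN_\gamma).
\end{equation}
Here $M_\Gamma$ is block diagonal, with block $N_\gamma$ on $U_\gamma$ and the
identity on uncovered vertices. The order of integration may be exchanged because
$\mathbb E|e^{x^TQ\xi}|\le e^{\|K\||x|^2/2}$ and $\|Q^TM_\Gamma Q\|<1$.

\medskip\noindent\emph{Step 2: inserting polymers.}
A \emph{state} is a pair $Y=(M,y)$, where $M$ is a complex symmetric $V\times V$
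matrix and $y$ has one complex coordinate for each polymer. Fix a polymer
$\gamma$ and a matrix $N$ in the support of $\nu_\gamma$, extended by zeros. Let
$D_u$ be the diagonal matrix with entries $u$ on $U_\gamma$ and $1$ elsewhere.
Define a curve of states $Y^N(u)=(M(u),y(u))$ by
\[
 M(u)=D_uMD_u+(1-u)^2N,\qquad
 y_{\gamma'}(u)=
 \begin{cases}u^2y_{\gamma'}&\text{if }\gamma'\not\sim\gamma,\\
 y_{\gamma'}&\text{otherwise.}\end{cases}
\]
Thus $Y^N(1)=Y$. In $Y^N(0)$, the rows and columns of $U_\gamma$ have been
overwritten by $N$, and the coordinates of all polymers incompatible with
$\gamma$ are zero.

List the polymers as $\gamma_1,\dots,\gamma_p$. For $\gamma=\gamma_k$, set
\begin{equation}\label{eq:rec}
 \Phi_k(Y)=\Phi_{k-1}(Y)+y_\gamma\int\Phi_{k-1}\big(Y^N(0)\big)\,\nu_\gamma(dN).
\end{equation}
The function $\Phi_k$ does not depend on $y_{\gamma_j}$ for $j>k$. When the
recursion is expanded at the state $(I,\mathbf 1)$, each factor $y_\gamma$ is the
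indicator that $\gamma$ is compatible with the polymers already chosen. So
\eqref{eq:det} says that $Z=\Phi_p(I,\mathbf 1)$.

\medskip\noindent\emph{Step 3: the induction hypothesis.}
Say that $\gamma$ \emph{touches} the vertices of $U_\gamma$ and the polymers
incompatible with $\gamma$. For a vertex or polymer $i$, let
\[
 \rho_i^{(k)}=(1+3\tau)\prod_{j>k:\ \gamma_j\text{ touches }i}(1+\delta_{\gamma_j}).
\]
By \eqref{eq:KP}, we have $\rho_v^{(k)}\le(1+3\tau)e^{\tau/3}\le1+4\tau$ and
$\rho_\gamma^{(k)}\le2e^{|\gamma|}$. Let $\Dom_k$ be the set of states such that
\[
 |a^TMa|<\sum_v\rho_v^{(k)}|a_v|^2\ \text{ for all }a\in\C^V\setminus\{0\},
 \qquad |y_\gamma|<\rho_\gamma^{(k)}\ \text{ for all }\gamma .
\]
These sets are open and convex, they decrease with $k$, and they all contain
$(I,\mathbf 1)$.

For a holomorphic function $\Psi$, let $\nabla\Psi$ be the symmetric matrix such
that the derivative of $\Psi$ in a symmetric direction $M'$ is
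$\tr(M'\nabla\Psi)$. We prove that $\Phi_k=e^{\Psi_k}$, where $\Psi_k$ is
holomorphic on $\Dom_k$ and satisfies
\begin{equation}\label{eq:inv}
 |a^T\nabla\Psi_k\,a|\le\frac1\tau\sum_v\frac{|a_v|^2}{\rho_v^{(k)}}
 \quad(a\in\C^V),
 \qquad
 \Big|\frac{\partial\Psi_k}{\partial y_{\gamma'}}\Big|
 \le\frac{\delta_{\gamma'}}{\rho_{\gamma'}^{(k)}}\quad(\text{all }\gamma').
\end{equation}
For $k=0$ this holds because $\nabla\Psi_0=\frac12(I-KM)^{-1}K$ has norm at most
$1/(2\tau)$, and $\rho_v^{(0)}\le2$.

\medskip\noindent\emph{Step 4: the inductive step.}
Let $\gamma=\gamma_k$, $\delta=\delta_\gamma$ and $Y\in\Dom_k$. For
$u\in\Omega_\delta$ we have $|u|^2<1+\delta$, and for $v\in U_\gamma$,
\[
 |u|^2\rho_v^{(k)}+(1+2\tau)|1-u|^2
 \le\rho_v^{(k)}\big(|u|^2+\kappa|1-u|^2\big)<\rho_v^{(k-1)} .
\]
Hence $Y^N(u)\in\Dom_{k-1}$ for all $u\in\Omega_\delta$.

Let $\Delta_N=\Psi_{k-1}(Y^N(0))-\Psi_{k-1}(Y)$. The matrix $M(0)-M$ has rank at
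most $2|\gamma|$ and norm at most $4$, so its trace norm is at most $8|\gamma|$.
By \eqref{eq:inv}, $\|\nabla\Psi_{k-1}\|\le1/\tau$. Integrating along the straight
segment from $Y$ to $Y^N(0)$ gives
\[
 |\Delta_N|\le\frac{8|\gamma|}\tau+\sum_{\gamma'\not\sim\gamma}\delta_{\gamma'}
 \le\frac{9|\gamma|}\tau .
\]
By the choice of $b$, it follows that
\begin{equation}\label{eq:small}
 \rho_\gamma^{(k)}\int|e^{\Delta_N}|\,|\nu_\gamma|(dN)
 \le2e^{|\gamma|}\cdot e^{9|\gamma|/\tau}\cdot C_\tau\|w_\gamma\|
 \le\frac{\tau\delta}{64}.
\end{equation}
Thus $q=y_\gamma\int e^{\Delta_N}\nu_\gamma(dN)$ has modulus at most
$\tau\delta/64<1/2$. By \eqref{eq:rec}, we may take
$\Psi_k=\Psi_{k-1}+\log(1+q)$. Moreover, the measure
\[
 \lambda(dN)=\frac{y_\gamma e^{\Delta_N}}{1+q}\,\nu_\gamma(dN)
\]
has total variation at most $\tau\delta/32$.

Fix $a\in\C^V$, and put
\[
 \psi_N(u)=(D_ua)^T\,\nabla\Psi_{k-1}\big(Y^N(u)\big)\,(D_ua).
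\]
Differentiating \eqref{eq:rec} in the direction $aa^T$ and dividing by $\Phi_k$
gives
\begin{equation}\label{eq:avg}
 a^T\nabla\Psi_k(Y)\,a=\psi(1)+\int\big(\psi_N(0)-\psi(1)\big)\,\lambda(dN).
\end{equation}
For $u\in\Omega_\delta$ and $v\in U_\gamma$ we have
$|u|^2/\rho_v^{(k-1)}\le1/\rho_v^{(k)}$. The induction hypothesis therefore bounds
$|\psi_N|$ by $\tau^{-1}\sum_v|a_v|^2/\rho_v^{(k)}$ on $\Omega_\delta$.
Lemma~\ref{lem:pick} now gives the first bound in \eqref{eq:inv}.

For $\gamma'\ne\gamma$, take instead
$\psi_N(u)=(\partial\Psi_{k-1}/\partial y_{\gamma'})(Y^N(u))$, multiplied by $u^2$
if $\gamma'\not\sim\gamma$. This is bounded by
$\delta_{\gamma'}/\rho_{\gamma'}^{(k)}$, and the right side of \eqref{eq:avg} is
then $\partial\Psi_k/\partial y_{\gamma'}$. So Lemma~\ref{lem:pick} applies again.
Finally, $\Psi_{k-1}$ does not depend on $y_\gamma$, so
\[
 \frac{\partial\Psi_k}{\partial y_\gamma}
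 =\frac1{1+q}\int e^{\Delta_N}\,\nu_\gamma(dN).
\]
By \eqref{eq:small} its modulus is at most $\delta/\rho_\gamma^{(k)}$. This
completes the induction.

Since $|\log(1+q)|\le\delta_\gamma$ in each step,
\[
 |\Psi_p(I,\mathbf 1)|\le|\Psi_0(I)|+\sum_\gamma\delta_\gamma
 \le\frac n2\log\frac1{5\tau}+\frac{\tau n}3\le\frac n\tau .\qedhere
\]
\end{proof}

\section{A polymer model for the angular integral}\label{sec:model}

We return to $\tau=\eta/12$ and the matrix $K$ of Section~\ref{sec:prelim}. Fix
$o\in V$. Our goal is to write $Z_o$ as the partition function of an even polymer
model. Let
\[
 p_v(\theta)=\sigma^{-1}e^{-\Lambda\sin^2\theta}\quad(v\ne o),\qquad
 p_o(\theta)=\sigma^{-1}e^{-\Lambda\sin^2\theta}\cos\theta .
\]
Set $\alpha=\Lambda^{-1/3}$, and call an angle \emph{large} if its absolute value
exceeds $\alpha$, and \emph{small} otherwise. Given $\theta$, let $B(\theta)$ be
the set of vertices with large angles. Let $\theta^*$ agree with $\theta$ on
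$B(\theta)$ and vanish elsewhere. For an edge $e=uv$, write
\[
 g_e^*=g(\theta_u^*,\theta_v^*),\qquad r_e=g(\theta_u,\theta_v)-g_e^* .
\]
Then $r_e=0$ if both angles are large, and $g_e^*=1$ if both are small. We write
$E(S)$ for the set of edges inside a vertex set $S$.

\begin{definition}[\textbf{Polymers}]
There are two kinds of polymers.
\begin{enumerate}
\item A \emph{cluster} is a triple $\gamma=(U,B,F)$ with $B\subseteq U\subseteq V$
and $F\subseteq E(U)\setminus E(B)$, such that the graph $(U,F\cup E(B))$ is
connected and $B$ and $F$ are not both empty. Its support is $U$. Extend
$\theta\in[-\pi,\pi]^U$ by zeros, and put
\[
 G_\gamma(\theta)=\prod_{e\in F}r_e\prod_{e\notin F,\ e\cap B\ne\emptyset}g_e^* .
\]
The measure $w_\gamma$ is the image under $x=\sqrt{2\Lambda}\,s$ of
\begin{equation}\label{eq:w}
 \mathbf 1[B(\theta)=B]\ \mathbf 1[\theta^*\in\Ad]\ G_\gamma(\theta)
 \prod_{v\in U}p_v(\theta_v)\,d\theta_v .
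\end{equation}
\item For each vertex $v$ there is a \emph{singleton} with support $\{v\}$. Its
measure $w_v$ is the image of $\mathbf 1[|\theta|\le\alpha]\,p_v(\theta)\,d\theta$
under $x=\sqrt{2\Lambda}\sin\theta$, minus $\Nor$.
\end{enumerate}
Two polymers are incompatible if their supports intersect, or if both are
clusters and an edge of $G$ joins their sets $B$.
\end{definition}

All these measures are even, because \eqref{eq:w} is invariant under
$\theta\mapsto-\theta$.

\begin{lemma}\label{lem:identity}
The partition function of this polymer model equals $Z_o$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $Z_o$ is the integral over $\Ad$ of
$e^{x^TKx/2}\prod_e(g_e^*+r_e)\prod_vp_v(\theta_v)$. Split the integral according
to $B=B(\theta)$. Expand the product over edges, and let
$F\subseteq E\setminus E(B)$ be the set of edges that contribute $r_e$.

Consider the graph with edge set $F\cup E(B)$, whose vertices are those of $B$
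and the endpoints of $F$. Its components form a compatible set of clusters, and
every compatible set of clusters arises from exactly one pair $(B,F)$. If an edge
outside $F$ joins $u\in B$ to $v\notin B$, it contributes $g(\theta_u,0)$, which
belongs to the cluster of $u$. So the edge factors multiply to
$\prod_\gamma G_\gamma$. Since $W\subseteq B$, each component of $W$ lies in one
cluster, and the indicator of $\Ad$ also factors.

Each vertex $v$ outside the clusters has a small angle, and its variable $x_v$ is
integrated against $\Nor+w_v$. Expanding these sums produces the singletons.
\end{proof}

The next lemma verifies \eqref{eq:KP} with room to spare. Its proof, a sum over
trees, is given in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:sum}
Let $L=2e^{b(\tau)}$. If the constant $C$ in \eqref{eq:cond} is large enough in
terms of $\eta$, then for every polymer $\gamma$,
\[
 \sum_{\gamma'\not\sim\gamma}L^{|\gamma'|}\|w_{\gamma'}\|\le\frac\tau6\,|\gamma| .
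\]
\end{lemma}

Taking $\gamma$ to be a singleton gives the corresponding bound for each vertex.

\section{The algorithm}

From now on $d$, $\beta$ and $\eta$ are fixed and satisfy \eqref{eq:cond}.
Implicit constants may depend on them.

\subsection{An interpolating function}

We introduce a parameter $t$ that scales both the interaction and the polymers.
We also use it to grade the exponentials in $G_\gamma$, so that each Taylor
coefficient reduces to one-dimensional integrals.

In both models, $g=Pe^k$. For Eulerian orientations,
$P=\cos((\theta-\theta')/2)$ and $k=\beta(\sin\theta-\sin\theta')^2/2$. For the XY
model, $P=1$ and $k=-\beta(\cos\theta-\cos\theta')^2/2$. Multiplying out the
differences $r_e$ therefore gives
\[
 G_\gamma=\sum_{i=1}^{2^{|F|}}\pm P_i\,e^{X_i}.
\]
Here $P_i$ is a product, and $X_i$ is a sum, of at most $d|\gamma|$ copies of $P$
and $k$ respectively. Their arguments are coordinates of $\theta$ or zeros. In
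particular $|P_i|\le1$ and $|X_i|\le2\Lambda|\gamma|$. For an integer $D$ to be
chosen, define
\[
 G_\gamma(\theta;t)=\sum_i\pm P_i\sum_{j\ge0}t^{\max(0,\,j-D|\gamma|)}\frac{X_i^j}{j!}.
\]
Let $w_\gamma(t)$ be $t^{|\gamma|}$ times the measure obtained from \eqref{eq:w}
with $G_\gamma(\theta;t)$ in place of $G_\gamma(\theta)$. For singletons let
$w_v(t)=tw_v$. These measures are even. Let $Z_o(t)$ be the partition function
with measures $w_\gamma(t)$ and interaction matrix $tK$. Then $Z_o(0)=1$, and
$Z_o(1)=Z_o$ by Lemma~\ref{lem:identity}.

\begin{lemma}\label{lem:disc}
If $D$ is a large enough constant, then $Z_o(t)$ is holomorphic on the disc
$|t|<1+\tau$, and satisfies $e^{-n/\tau}\le|Z_o(t)|\le e^{n/\tau}$ there. It is
positive for $t\in[0,1]$.
\end{lemma}

\begin{proof}
On this disc $\|tK\|\le(1+\tau)(1-6\tau)\le1-5\tau$, so the defining integrals
converge uniformly and $Z_o(t)$ is holomorphic. Also,
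\[
 |G_\gamma(\theta;t)-G_\gamma(\theta)|
 \le2^{d|\gamma|}\sum_{j>D|\gamma|}2^{j+1}\frac{(2\Lambda|\gamma|)^j}{j!}
 \le2\big(2^{d-D}e^{8\Lambda}\big)^{|\gamma|}.
\]
Since $|p_v(\theta_v)|e^{(1-\tau)x_v^2/2}\le1/\sigma$, it follows that
\[
 \|w_\gamma(t)\|\le2^{|\gamma|}\big(\|w_\gamma\|+(C_12^{-D})^{|\gamma|}\big),
\]
where $C_1$ does not depend on $D$. At most $(2^{d+1}ed)^j$ clusters of size $j$
contain a given vertex. A polymer incompatible with $\gamma$ contains one of the
at most $(d+1)|\gamma|$ vertices in or adjacent to $U_\gamma$. For large $D$, the
additional terms therefore contribute at most $\tau|\gamma|/6$ to the second sum
in \eqref{eq:KP}. By Lemma~\ref{lem:sum} that condition holds, and the first
condition is the case of a singleton. Theorem~\ref{thm:zero} gives the bounds. For
real $t$ the function is real and nonzero, and $Z_o(0)=1$.
\end{proof}

\subsection{Computing its coefficients}

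The term $J/n$ in $K$ couples all pairs of vertices. It has rank one, so it can be
recovered from the response to a uniform field.

\begin{lemma}\label{lem:coef}
For $m\le n/4$, the first $m$ Taylor coefficients of $\log Z_o(t)$ can be computed
within $2^{-n}$ in time $2^{O(m)}\operatorname{poly}(n)$.
\end{lemma}

\begin{proof}
Let $K_0=(I+A/d)/2$. For $S\subseteq V$, define the formal power series
\[
 Y_S(t,z)=\sum_\Gamma\int\exp\Big(\frac t2x^TK_0x+z\sum_vx_v\Big)
 \prod_{\gamma\in\Gamma}w_\gamma(t)(dx_{U_\gamma})
 \prod_{v\in S\text{ uncovered}}\Nor(dx_v).
\]
Here only polymers supported in $S$ are used, and $x_v=0$ outside $S$. We have
$x^TKx=x^TK_0x-(\sum_vx_v)^2/(2n)$, and hence
\begin{equation}\label{eq:rankone}
 Z_o(t)=\sum_{j\ge0}\Big(\frac{-t}{4n}\Big)^j\frac{(2j)!}{j!}\,[z^{2j}]\,Y_V(t,z).
\end{equation}
It therefore suffices to compute $\log Y_V$ up to total degree $2m$.

Each $Y_S$ has constant term $1$. It is the product of the corresponding series
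for the components of $G[S]$, since polymers are connected, incompatible polymers
intersect or are adjacent, and $K_0$ couples only equal or adjacent vertices. So
in the M\"obius inversion
\[
 \log Y_V=\sum_{S\subseteq V}\Theta_S,\qquad
 \Theta_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\log Y_{S'},
\]
the series $\Theta_S$ vanishes unless $G[S]$ is connected.

Expand the exponential in $Y_S$. A term of total degree $j$ involves at most $2j$
vertices, because a polymer carries the factor $t^{|\gamma|}$, a monomial $x_ux_v$
carries $t$, and a monomial $x_v$ carries $z$. The term occurs exactly when $S$
contains these vertices, and its value does not otherwise depend on $S$. The same
is then true of $\log Y_S$. Hence $\Theta_S$ has no terms of degree less than
$|S|/2$. We need only the connected sets with $|S|\le4m$. There are $n2^{O(m)}$
of these, and they can be listed by adding one neighbor at a time.

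For $|S|\le4m$ there are $2^{O(m)}$ compatible sets $\Gamma$, and $2^{O(m)}$
monomials in $x_S$ of degree at most $4m$. Only polymers with
$|\gamma|\le2m\le n/2$ contribute, so the indicator of $\Ad$ in \eqref{eq:w} equals
$1$. Only the powers $X_i^j$ with $j\le2(D+1)m$ contribute. Both $P$ and $k$ are
sums of at most three products of functions of one variable. By the multinomial
theorem, $P_iX_i^j$ is thus a sum of $2^{O(m)}$ such products.

Every coefficient is now expressed through Gaussian moments and through integrals
of $p_v(\theta)$ times a trigonometric monomial in $\theta/2$ of degree $O(m)$.
These are taken over intervals with endpoints in $\{\pm\alpha,\pm\pi\}$. By Taylor
expansion, each can be evaluated to $\operatorname{poly}(n)$ bits in polynomial
time. The whole procedure evaluates polynomials of degree $\operatorname{poly}(n)$
in these integrals. If all coefficients and inputs are replaced by the larger of
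$1$ and their absolute values, every intermediate quantity is still at most
$2^{\operatorname{poly}(n)}$. So arithmetic with $\operatorname{poly}(n)$ bits
gives the stated accuracy.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:eo} and~\ref{thm:xy}]
Condition \eqref{eq:cond} is the hypothesis of Theorem~\ref{thm:xy}. For Eulerian
orientations $\Lambda=d/4$, so it holds for all $d\ge d_0(\eta)$. It remains to
approximate $\mathcal I(G)$ within $1\pm\epsilon$, where $0<\epsilon<1$.

Choose $m=O(\log(n/\epsilon))$ such that $m\ge\log(16/\epsilon)$ and
$2n\tau^{-2}(1+\tau)^{-m}\le\epsilon/8$.

Suppose first that $m>n/4$, so that $2^{O(n)}$ is polynomial in $n/\epsilon$. We
count Eulerian orientations by enumeration. For the XY model,
$Z_{XY}(G)\ge(2\pi)^n$ by Jensen's inequality. It therefore suffices to truncate
the exponential series in its definition at degree $O(n+\log(1/\epsilon))$. We
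expand the result in the $2|E|$ functions $e^{\pm i(\theta_u-\theta_v)}$ and
integrate the $2^{O(n+\log(1/\epsilon))}$ terms exactly.

Now suppose that $m\le n/4$. By Lemma~\ref{lem:disc}, $\log Z_o(t)$ is holomorphic
for $|t|<1+\tau$, vanishes at $0$, and has real part at most $n/\tau$. By
Carath\'eodory's coefficient inequality, its $j$th Taylor coefficient has modulus
at most $2(n/\tau)(1+\tau)^{-j}$. Truncating at degree $m$ thus changes
$\log Z_o(1)$ by at most $\epsilon/8$. Rounding in Lemma~\ref{lem:coef} adds at
most $m2^{-n}\le e^{-m}\le\epsilon/16$. We output
\[
 \sqrt{2\pi\Lambda/n}\;\sigma^n\sum_oZ_o
\]
with these estimates in place of the $Z_o$. The $Z_o$ are positive, so the sum has
the same relative accuracy as its terms.

Each $Z_o$ is at least $e^{-n/\tau}$. The error in Lemma~\ref{lem:gauge}, relative
to the displayed quantity, is therefore at most
\[
 2\Big(2\sqrt{\pi\Lambda}\;e^{1/\tau-\eta^2\Lambda/23}\Big)^n\le e^{-n}\le\epsilon/16,
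\]
provided $C$ is large enough. The total relative error is less than $\epsilon$, and
the running time is $2^{O(m)}\operatorname{poly}(n)=(n/\epsilon)^{O(1)}$.
\end{proof}

\section{Concluding remarks}

Our results do not give an FPTAS for Eulerian orientations of all graphs. Large
degree is used to make the polymers dilute, so $4$-regular expanders are not
covered. Expansion is used to bound $\|K\|$ and to control sets of large angles, so
lattices are not covered either. Both cases remain open.

Theorem~\ref{thm:zero} needs no geometry, but its proof does need evenness. If the
out-degrees are prescribed and unbalanced, the measures are no longer even, and
Lemma~\ref{lem:mix} is unavailable. It would be interesting to know which
additional hypothesis on $K$ allows such models to be treated.

\appendix

\section{Proofs omitted from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
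For Eulerian orientations, $g$ is a fixed analytic function. The Taylor series of
$g-1$ at the origin begins in degree four, because the quadratic terms of the two
factors of $g$ cancel. Thus, on $[-\pi,\pi]^2$,
\[
 g-1=O(\theta^4+\theta'^4),\qquad
 \partial g/\partial\theta'=O(|\theta|^3+|\theta'|^3).
\]
The first estimate gives the first bound. The second gives
$|g(\theta,\theta')-g(\theta,0)|=O(\alpha\theta^2)$ for $\alpha<|\theta|\le\pi$.
This suffices, since $\beta=1/4$ and $e^{-\beta(1-\cos\theta)^2/2}\ge e^{-1/2}$.

For the XY model, $g=e^{-\beta(c-c')^2/2}$ with $c=\cos\theta$ and
$c'=\cos\theta'$. If both angles are at most $\alpha$ in absolute value, the
exponent has modulus at most $\beta\alpha^4/8$. If $|\theta|>\alpha$, then
$1-c'\le1-c$, and so
\[
 \Big|\log\frac{g(\theta,\theta')}{g(\theta,0)}\Big|
 =\frac\beta2(1-c')\,\big|2(1-c)-(1-c')\big|
 \le\beta(1-c')(1-c)\le\frac{\beta\alpha^2\theta^2}4 .
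\]
Both bounds follow from $|e^z-1|\le e^{|z|}-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Apply edge expansion to each component of $W$. This shows that at least
$\eta d|W|/2$ edges leave $W$. For such an edge $uv$, with $c_u<0\le c_v$, we have
$(c_u-c_v)^2+s_v^2\ge c_v^2+s_v^2=1$. Summing over these edges gives
$\En(c)+d|s|^2\ge\eta d|W|/2$. For $v\notin W$ we have $\theta_v^2\le\pi^2s_v^2/4$.
Hence
\[
 |\theta|^2\le\frac{\pi^2}4|s|^2+\pi^2|W|
 \le\Big(\frac{\pi^2}4+\frac{2\pi^2}\eta\Big)\Big(\frac{\En(c)}d+|s|^2\Big)
 \le\frac{23}\eta\Big(\frac{\En(c)}d+|s|^2\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Let $\Pi(\theta)=\prod_{uv}f(\theta_u-\theta_v)$ and
$R(\theta)=\max(n\bar c,0)\,e^{-\Lambda n\bar s^2/2}$, and put
$r^2=\bar c^2+\bar s^2$. When all angles are increased by $\varphi$, the derivative
of $n\bar s$ with respect to $\varphi$ is $n\bar c$. Substituting $u=n\bar s$ on the
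half-circle where $\bar c>0$ gives
\[
 \int_0^{2\pi}R(\theta+\varphi\mathbf 1)\,d\varphi
 =\int_{-nr}^{nr}e^{-\Lambda u^2/(2n)}\,du
 =\sqrt{2\pi n/\Lambda}\,\big(1-\zeta(\theta)\big),
\]
where $0\le\zeta(\theta)\le e^{-\Lambda nr^2/2}$. By \eqref{eq:gap},
\[
 |\Pi(\theta)|\le e^{-\beta(\En(c)+\En(s))/2}\le e^{-\eta\Lambda n(1-r^2)/2}.
\]
Hence $|\zeta\Pi|\le e^{-\eta\Lambda n/2}$. The function $\Pi$ is periodic and
invariant under rotation. Multiplying the first identity by $\Pi$ and integrating
therefore gives
\[
 \Big|\mathcal I(G)-\sqrt{2\pi\Lambda/n}\int\max(n\bar c,0)\,H(\theta)\,d\theta\Big|
 \le(2\pi)^ne^{-\eta\Lambda n/2}.
\]

It remains to replace $\max(n\bar c,0)$ by $n\bar c\,\mathbf 1_{\Ad}$. By
\eqref{eq:gap}, $\beta\En(s)+\Lambda n\bar s^2\ge\eta\Lambda|s|^2$, so
\[
 |H(\theta)|\le e^{-\beta\En(c)/2-\eta\Lambda|s|^2/2}
 \le e^{-\eta\Lambda n(1-\bar c^2)/2}.
\]
The two factors differ by at most $n$, and only in the following cases.
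\begin{enumerate}
\item $\bar c>0$ and $\theta\notin\Ad$. Then $|W|>n/2$, so $\bar c\le1/2$ and
$|H|\le e^{-3\eta\Lambda n/8}$.
\item $\bar c<0$ and $\theta\in\Ad$. Then $|\theta|^2\ge2\sum_v(1-c_v)\ge2n$. The
first bound on $H$ and Lemma~\ref{lem:energy} give
$|H|\le e^{-\eta^2\Lambda|\theta|^2/46}\le e^{-\eta^2\Lambda n/23}$.
\end{enumerate}
Adding these errors proves the lemma.
\end{proof}

\section{Proofs omitted from Section~\ref{sec:zero}}\label{app:zero}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Since $w$ is even, the left side equals $\int\cosh(h^Tx)\,w(dx)$. Let $R=1+2\tau$.
Write $x=|x|\hat x$ with $\hat x$ a real unit vector, chosen in a fixed way if
$x=0$. The matrix $N(x,\varphi)=Re^{i\varphi}\hat x\hat x^T$ has norm $R$, and
\[
 \frac1{2\pi}\int_0^{2\pi}e^{-ij\varphi}\,e^{h^TN(x,\varphi)h/2}\,d\varphi
 =\frac{R^j(h^T\hat x)^{2j}}{2^jj!}.
\]
Consequently
\[
 \cosh(h^Tx)=\frac1{2\pi}\int_0^{2\pi}e^{h^TN(x,\varphi)h/2}\,k(x,\varphi)\,d\varphi,
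 \qquad
 k(x,\varphi)=\sum_{j\ge0}\frac{2^jj!}{(2j)!}\frac{|x|^{2j}}{R^j}\,e^{-ij\varphi}.
\]
From $\binom{2j}j\ge4^j/(2j+1)$ we get
\[
 |k(x,\varphi)|\le\sum_{j\ge0}\frac{2j+1}{j!}\Big(\frac{|x|^2}{2R}\Big)^j
 =\Big(1+\frac{|x|^2}R\Big)e^{|x|^2/(2R)}\le C_\tau e^{(1-\tau)|x|^2/2}.
\]
The last step uses $1/R<1-\tau$, and the constant does not depend on $U$. Take
$\nu$ to be the image of $k(x,\varphi)\,w(dx)\,d\varphi/2\pi$ under $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pick}]
We may assume that $r=1$. Let $z=(1+\delta(1+\kappa))^{-1/2}$. The affine map
$u\mapsto z((1+\kappa)u-\kappa)$ takes $\Omega_\delta$ onto the unit disc. It sends
$1$ to $z$ and $0$ to $-\kappa z$. The pseudo-hyperbolic distance $\ell$ between
these two points satisfies
\[
 \frac{1+\ell}{1-\ell}=\frac{(1+z)(1+\kappa z)}{(1-z)(1-\kappa z)}
 \le\frac{32}{\tau\delta},
\]
because $1-z\ge\delta/4$ and $1-\kappa\ge\tau/2$. By the Schwarz--Pick lemma,
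\[
 |\psi_N(0)-\psi(1)|\le\ell\,\big|1-\overline{\psi(1)}\,\psi_N(0)\big|
 \le\ell\big(1-|\psi(1)|^2+|\psi_N(0)-\psi(1)|\big).
\]
Rearranging gives
\[
 |\psi_N(0)-\psi(1)|\le\frac{2\ell}{1-\ell}\big(1-|\psi(1)|\big)
 \le\frac{32}{\tau\delta}\big(1-|\psi(1)|\big).
\]
The integral against $\lambda$ therefore has modulus at most $1-|\psi(1)|$.
\end{proof}

\section{Proof omitted from Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Here $o(1)$ denotes a quantity that tends to zero as $C\to\infty$ with $\eta$
fixed, uniformly over all $d$, $\beta$ and $G$ satisfying \eqref{eq:cond}. Note
that $\Lambda\ge C$, and that $\Lambda\alpha^4=\alpha=\Lambda^{-1/3}$.

\medskip\noindent\emph{Singletons.}
The image of $\mathbf 1[|\theta|\le\alpha]\,p_v(\theta)\,d\theta$ is supported on
$|x|\le\sqrt{2\Lambda}\sin\alpha$. On this interval, its density with respect to
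$\Nor$ is $1/\cos\theta$ if $v\ne o$, and $1$ if $v=o$. Hence
\[
 \|w_v\|\le\frac1{\sqrt\tau}\Big(\frac1{\cos\alpha}-1\Big)
 +\int_{|x|>\sqrt{2\Lambda}\sin\alpha}e^{-\tau x^2/2}\,dx=o(1).
\]

\medskip\noindent\emph{Reducing clusters to trees.}
Define a symmetric function on pairs of angles by
\[
 \omega(\theta,\theta')=
 \begin{cases}
 C_0\beta\alpha^4&\text{if both are small},\\
 C_0\beta\alpha\theta^2&\text{if $\theta$ is large and $\theta'$ is small},\\
 1&\text{if both are large},
 \end{cases}
\]
and write $\omega_e=\omega(\theta_u,\theta_v)$ for $e=uv$. Let $c^*$ and $s^*$ be
the cosines and sines of $\theta^*$. By \eqref{eq:g} and Lemma~\ref{lem:edge},
\[
 |G_\gamma(\theta)|\le e^{-\beta\En(c^*)/2}\prod_{e\in F}(e^{\omega_e}-1).
\]
Also $|p_v(\theta_v)|\,e^{(1-\tau)x_v^2/2}\le\sigma^{-1}e^{-\tau\Lambda s_v^2}$. Let
$a=\tau\eta/23$. When $\theta^*\in\Ad$, Lemma~\ref{lem:energy} gives
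\[
 e^{-\beta\En(c^*)/2-\tau\Lambda|s^*|^2}\le\prod_{v\in B}e^{-a\Lambda\theta_v^2}.
\]

Fix $U$ and $\theta$, which determine $B$, and sum over $F$. Consider the random
subgraph that contains $E(B)$, and contains each $e\in E(U)\setminus E(B)$
independently with probability $1-e^{-\omega_e}\le\omega_e$. A union bound over the
spanning trees $T$ of $G[U]$ bounds the probability that it is connected, and gives
\[
 \sum_F\prod_{e\in F}(e^{\omega_e}-1)
 \le\exp\Big(\sum_{e\in E(U)\setminus E(B)}\omega_e\Big)\sum_T\prod_{e\in T}\omega_e .
\]
The exponent is at most
$\sum_{v\in B}C_0\alpha\Lambda\theta_v^2+\sum_{v\in U\setminus B}C_0\alpha$. For
large $C$ we have $C_0\alpha\le a/2$ and $e^{C_0\alpha}\le2$. Define a measure on
$[-\pi,\pi]$ by
\[
 \mu(d\theta)=\frac L\sigma\,d\theta\times
 \begin{cases}
 2e^{-\tau\Lambda\sin^2\theta}&\text{if $\theta$ is small},\\
 e^{-a\Lambda\theta^2/2}&\text{if $\theta$ is large}.
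 \end{cases}
\]
We have shown that the sum of $L^{|\gamma|}\|w_\gamma\|$ over clusters containing a
vertex $v$ is at most
\begin{equation}\label{eq:trees}
 \sum_{T\ni v}\int\prod_{e\in T}\omega_e\prod_{u\in T}\mu(d\theta_u),
\end{equation}
where $T$ runs over the subtrees of $G$. For clusters with $v\in B$, the angle
$\theta_v$ is restricted to be large. For clusters with $v\notin B$, it is small and
$T$ has at least one edge.

\medskip\noindent\emph{Summing the trees.}
Let $\phi(\theta)=1$ for small $\theta$, and $\phi(\theta)=a\Lambda\theta^2/4$ for
large $\theta$. Since $|\sin\theta|\ge2|\theta|/\pi$ for small $\theta$, the small
angles have $\mu$-measure at most $L_1=\pi L/\sqrt\tau$. For the large angles,
\[
 \chi:=\int_{|\theta|>\alpha}(1+\Lambda\theta^2)\,e^{\phi(\theta)}\mu(d\theta)
 \le2\pi(1+\pi^2\Lambda)\,\frac L\sigma\,e^{-a\Lambda^{1/3}/4}.
\]
As $\Lambda^{1/3}\ge C^{1/3}\log d$, it follows that $(d+1)\chi=o(1)$. Put
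\[
 S(\theta)=d\int\omega(\theta,\theta')\,e^{\phi(\theta')}\mu(d\theta').
\]
Splitting according to whether $\theta'$ is small or large gives
\[
 S(\theta)\le
 \begin{cases}
 eC_0L_1\alpha+C_0\alpha\chi=o(1)&\text{if $\theta$ is small},\\
 eC_0L_1\alpha\Lambda\theta^2+d\chi&\text{if $\theta$ is large}.
 \end{cases}
\]
For large angles $\Lambda\theta^2\ge\Lambda^{1/3}$. Hence $S\le\phi$ everywhere,
once $C$ is large enough.

Now fix $\theta_v=\theta$ in \eqref{eq:trees}, and restrict the sum to trees of depth
at most $j$ from $v$. Dropping the requirement that different branches be disjoint
bounds it by $T_j(\theta)$, where
\[
 T_0=1,\qquad
 T_{j+1}(\theta)=\Big(1+\int\omega(\theta,\theta')\,T_j(\theta')\,\mu(d\theta')\Big)^d .
\]
By induction, $T_j\le e^S\le e^\phi$ for every $j$. The clusters with $v\in B$
therefore contribute at most $\chi$. Those with $v\in U\setminus B$ contribute at most
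$\int_{|\theta|\le\alpha}(e^{S(\theta)}-1)\,\mu(d\theta)=o(1)$.

A polymer incompatible with $\gamma$ either contains a vertex of $U_\gamma$, or is a
cluster whose set $B$ contains a neighbor of such a vertex. The sum in the lemma is
thus at most $|\gamma|\,(o(1)+(d+1)\chi)$, which is at most $\tau|\gamma|/6$ for
large $C$.
\end{proof}

\end{document}
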